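# The connection problem for rigid Fuchsian systems with arbitrary multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the determinant of every square spectral block of the connection matrix of a rigid Fuchsian system as an explicit quotient of gamma functions. The rank, the multiplicities and the number of singular points are arbitrary, and logarithmic solutions are allowed. We then treat the individual entries. For each $m$, the exponents of multiplicity $m$ in all rigid systems contribute only finitely many special functions, up to elementary and gamma factors. For $m=2$, four suffice.

## 1. Introduction

Gauss expressed the connection coefficients of the hypergeometric equation by gamma functions. Okubo's programme [Ok] asks for the connection coefficients of all Fuchsian systems without accessory parameters, now called rigid. Katz's middle convolution constructs all these systems from rank one [Ka, DR]. The previous results on their connection problem are as follows.

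- Haraoka [H] represented the solutions by Euler integrals. Yokoyama [Y] found recursions for the connection coefficients.
- Oshima [O1, O2] proved a closed gamma formula for the coefficient between two exponents **of multiplicity one**. This is the best general formula known to us.
- Konnai [Ko] and Matsuhira–Nagoya [MN], among others, treated special families.

Every rigid system of rank at least three has a multiple exponent. For these, Oshima introduced block determinants, called *generalized connection coefficients*, and evaluated examples. Among the further problems in [O2] he asks for their general evaluation, whether their zeros are simple, and how multiple exponents behave under middle convolution. Theorems A and B answer these questions for systems.

### 1.1. Notation

A Fuchsian system with singular points $t_1,\dots,t_r$ is given by an *additive tuple* of $n\times n$ matrices:
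$$Y'=\Omega Y,\qquad \Omega=\sum_{t_j\ne\infty}\frac{A_j}{x-t_j},\qquad \sum_{j=1}^r A_j=0 .$$
Index the eigenvalues (exponents) $\lambda_e$ of $A_j$ by *labels* $e=(j,a)$, $1\le a\le N_j$. Their multiplicities $\alpha_e$ form the *type* $\alpha$. Multiplicity zero is allowed.

If $A_j$ is not diagonalizable, an eigenvalue receives several labels, whose multiplicities form the partition conjugate to its Jordan block sizes. The centralizer of $A_j$ then always has dimension $\sum_a\alpha_{j,a}^2$.

Let $L$ be the lattice of integer vectors $\sigma=(\sigma_e)$ for which $\operatorname{rk}\sigma=\sum_a\sigma_{j,a}$ is independent of $j$. Put
$$(\sigma,\tau)=\sum_e\sigma_e\tau_e-(r-2)\operatorname{rk}\sigma\operatorname{rk}\tau,\qquad \lambda(\sigma)=\sum_e\lambda_e\sigma_e .$$
Write $[e]$ for a unit vector. Then $L$ is the root lattice of a star-shaped diagram [CB1], with simple roots
$$\varepsilon=\sum_j[j,1],\qquad [j,a+1]-[j,a],$$
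and Weyl group $W$. An irreducible tuple is rigid when $(\alpha,\alpha)=2$. The types of rigid tuples are the real roots of positive rank, which we call *rigid types*.

For a rigid type $\alpha$, consider all rigid types $\beta$ with
$$\operatorname{rk}\beta<\operatorname{rk}\alpha,\qquad(\alpha,\beta)>0.$$
Those with $(\alpha,\beta)=1$ come in pairs $\{\beta,\alpha-\beta\}$. Keep one from each pair, and all those with $(\alpha,\beta)\ge2$. Call the resulting set $\Delta(\alpha)$. It is finite, and the proof of Lemma 2 computes it.

### 1.2. The gamma formula

Let $t_1=0$ and $t_2=\infty$. Assume that no two eigenvalues of $A_1$, and no two of $A_2$, differ by a nonzero integer. Along a smooth simple arc from $0$ to $\infty$ avoiding the other $t_j$, define fundamental solutions and their connection matrix by
$$Y_1=(1+O(x))x^{A_1},\qquad Y_2=(1+O(1/x))x^{-A_2},\qquad Y_1=Y_2C .$$

Choose some eigenvalues at $0$ and some at $\infty$, and let $I$ and $J$ be the sets of their labels. Let $I^c,J^c$ be the complements at the same points. Let $P_I,P_J$ be the spectral projectors, with images $E_I,E_J$. Assume that $0<\dim E_I=\dim E_J<n$, and put
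$$v(\sigma)=\sum_{e\in I}\sigma_e-\sum_{f\in J}\sigma_f .$$

**Theorem A.** *Let the tuple be irreducible and rigid of type $\alpha$. Then $\mathbb C^n=E_I\oplus E_{J^c}$, and $v(\beta)\in\{0,\pm1\}$ for all $\beta\in\Delta(\alpha)$. Let $\Pi$ be the projector onto $E_I$ along $E_{J^c}$, and put $L_j=\operatorname{tr}(\Pi A_j)$. Then*
$$
\frac{\det(P_JC:E_I\to E_J)}{\det(P_J:E_I\to E_J)}
=\prod_{j\ge3}(-t_j)^{-L_j}\;
\frac{\displaystyle\prod_{e\in I,\,e'\in I^c}\Gamma(1+\lambda_e-\lambda_{e'})^{\min(\alpha_e,\alpha_{e'})}\prod_{f\in J,\,f'\in J^c}\Gamma(1+\lambda_{f'}-\lambda_f)^{\min(\alpha_f,\alpha_{f'})}}
{\displaystyle\prod_{\beta\in\Delta(\alpha)}\Gamma\bigl(1+v(\beta)\lambda(\beta)\bigr)^{(\alpha,\beta)}} .
$$

The first factor means the limit of $\prod_j x^{-L_j}(1-x/t_j)^{L_j}$ along the arc. The $L_j$ are integer linear forms in the exponents, computed in §5. When $\dim E_I=1$, this is the version for systems of Oshima's formula.

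**Example.** Take the rank five type $(2111,221,311)$ at $0,\infty,-1$, and the positive real axis as the arc. Name the exponents, in order, $(a,a_1,a_2,a_3)$, $(b,b',b'')$, $(c,c_1,c_2)$. The normalized $2\times2$ determinant from $a$ to $b$ is
$$\frac{\Gamma(1+b'-b)^2\,\Gamma(1+b''-b)\prod_{i=1}^3\Gamma(1+a-a_i)}{\Gamma(1+a+b'+c)^2\,\Gamma(1+a+b''+c)\prod_{i=1}^3\Gamma(1-a_i-b-c)} .$$
So generalized connection coefficients can have multiple zeros.

### 1.3. The individual entries

Here it is convenient to take all $t_j$ finite. Fix a rigid type $\alpha$. On the space $\{\lambda:\lambda(\alpha)=0\}$ consider the function fields
$$k=\mathbb Q(\lambda_e)_e,\qquad K=\mathbb Q(\xi_e)_e,\qquad \xi_e=\exp(2\pi i\lambda_e).$$
Katz's algorithm produces an additive tuple $A$ over $k$ and a *multiplicative tuple* $M$ over $K$, both of type $\alpha$. The latter means that $M_1\cdots M_r=1$ and that $M_j$ is diagonalizable with eigenvalues $\xi_{j,a}$.

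For very general $\lambda$, evaluation embeds $k$ and $K$ in $\mathbb C$. By rigidity, $M$ is then isomorphic to the monodromy of $A$, by an isomorphism unique up to a scalar. This isomorphism sends an eigenvector of $M_j$ with label $e$ to a solution
$$(x-t_j)^{\lambda_e}(\eta+O(x-t_j)),\qquad \eta\in E_e=\ker(A_j-\lambda_e).$$
The *period matrix* $G_e$ is the matrix of the map taking the eigenvector to $\eta$, in a $K$-basis and a $k$-basis. By construction, the block of a connection matrix from $e$ to $f$ is
$$G_f\,T_{fe}\,G_e^{-1},$$
where $T_{fe}$ has entries in $K$ and is found from $M$ by linear algebra. So the connection problem amounts to finding the $G_e$.

A *gamma product* is an element of the multiplicative group generated by $k^\times$, $K^\times$, $2\pi i$, the functions $\exp(\pi i\lambda_e)$ and $(t_i-t_j)^{\lambda_e}$, and the $\Gamma(\ell(\lambda))$ for nonzero integer linear forms $\ell$.

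To *pad* a type is to add labels of multiplicity zero or points with scalar residue. This introduces auxiliary parameters and changes the $G_e$ only by powers of the $t_i-t_j$.

**Theorem B.**

1. *The scalar above can be chosen so that every $\det G_e$ is a gamma product.*

2. *For each $m\ge2$ there is a **finite** list $\mathcal L_m$ of rigid types $\alpha'$, each with a marked label $e'$ of multiplicity $m$, with the following property. Let $\alpha$ be any rigid type and let $\alpha_e=m$. Then for some $(\alpha',e')\in\mathcal L_m$, after padding both types and renumbering the points,*
$$G_e(\lambda,t)=\kappa\;R\;G'_{e'}(\lambda',t)\;T$$
*for very general $\lambda$. Here $G'_{e'}$ is the period matrix of $\alpha'$, the map $\lambda\mapsto\lambda'$ is an invertible integer linear substitution, $R\in GL_m(k)$, $T\in GL_m(K)$, and $\kappa^m$ is a gamma product.*

3. *One can take for $\mathcal L_2$ the four types*
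$$(11,11,11,\underline2),\quad(111,111,\underline21),\quad(22,1111,\underline211),\quad(33,222,\underline21111).$$

The period matrix of the first type is a fundamental matrix of Gauss's equation at an ordinary point. The second belongs to the double exponent of the ${}_3F_2$ equation.

The new results are Theorem A and parts 2 and 3 of Theorem B. Part 1 follows from Okubo's determinant formula. We do not prove that the lists are minimal, or that $G_e$ never reduces to gamma functions when $m\ge2$.

The proof of Theorem A follows Gauss's method of a recurrence and a limit. Lemma 1 uses the argument behind Laffey's theorem on rank one commutators [La]. Theorem B uses projective spaces of extensions; for $m=2$ these are familiar as the loci of Riccati solutions of Painlevé equations [ST].

## 2. Standard facts

In (F1) and (F2), the matrices are diagonalizable, and different labels at one point have different eigenvalues.

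**(F1) Roots and existence** [CB1; CB2, Theorem 1.3 and its additive analogue in §1]. The type of an irreducible tuple is a positive root. Roots of positive rank have nonnegative entries. The positive roots of rank zero are the $[j,a']-[j,a]$ with $a<a'$. For a rigid type $\beta$, an additive tuple of type $\beta$ exists if $\lambda(\beta)=0$, and a multiplicative one exists if $\lambda(\beta)\in\mathbb Z$. These tuples may be reducible.

**(F2) Homomorphisms.** For two tuples of types $\alpha,\beta$ with the same list of eigenvalues,
$$\dim\operatorname{Hom}(A,B)+\dim\operatorname{Hom}(B,A)\ge(\alpha,\beta).$$
For multiplicative tuples this follows from [CBS, Theorem 1.6]. For additive tuples, put $d_jX=A_jX-XB_j$ on the space $H$ of rectangular matrices. The complex $H\to\bigoplus_j\operatorname{im}d_j\to H$, whose second map is summation, has Euler characteristic $(\alpha,\beta)$. Its outer cohomology groups are $\operatorname{Hom}(B,A)$ and $\operatorname{Hom}(A,B)^*$.

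In particular, an irreducible rigid tuple is determined up to conjugacy by its type and eigenvalues.

**(F3) Deformations.** For any irreducible additive tuple, the sum map
$$\bigoplus_j[\mathfrak{gl}_n,A_j]\to\mathfrak{sl}_n$$
is onto, because its image is the orthogonal complement of the common centralizer. Its kernel therefore has dimension $n^2+1-(\alpha,\alpha)$. Together with the implicit function theorem, this gives three consequences.

- If $(\alpha,\alpha)=2$, the kernel consists of the tuples $([X,A_j])_j$.
- If $(\alpha,\alpha)<2$, there are infinitely many nonisomorphic irreducible tuples in the same conjugacy classes.
- Holomorphic deformations of the individual $A_j$ with total trace zero can be conjugated, separately and holomorphically, so that their sum is zero.

For a primitive $\alpha$, call $\lambda$ *generic* if $\lambda(\alpha)=0$ and $\lambda(\sigma)\notin\mathbb Q$ for all $\sigma\in L\setminus\mathbb Z\alpha$. Real roots are primitive. For generic exponents, the tuple and its monodromy are irreducible, since a subobject of type $\sigma$ has $\lambda(\sigma)\in\mathbb Z$.

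Any matrix deforms, with its labelled eigenvalues as parameters, to diagonalizable matrices with the same multiplicities [O1, §3]. So by (F3), every irreducible rigid tuple is a limit of tuples of the same type with generic exponents.

## 3. Two lemmas

**Lemma 1.** *In the setting of Theorem A, $E_I\cap E_{J^c}=0$.*

*Proof.* Suppose the intersection contains $u\ne0$. The two dimensions add up to $n$, so some linear form $h\ne0$ vanishes on $E_I+E_{J^c}$. Put $N=u\otimes h$. Then
$$N=P_IN(1-P_I)=(1-P_J)NP_J .$$
The operators $\operatorname{ad}A_1$ and $\operatorname{ad}A_2$ are invertible on these respective off-diagonal blocks. Hence $(N,-N,0,\dots,0)$ lies in the kernel in (F3). So there is a nonscalar $X$ with $[X,A_1]=N$ that commutes with $A_j$ for $j\ge3$.

Subtract a scalar to make $X$ singular. For $w\in\ker X$ we have $XA_1w=h(w)u$. If $h$ vanishes on $\ker X$, then $A_1$ preserves $\ker X$. Otherwise $u\in\operatorname{im}X$, and $A_1X=XA_1-N$ shows that $A_1$ preserves $\operatorname{im}X$.

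In either case a proper nonzero subspace is invariant under $A_1,A_3,\dots,A_r$, and hence under $A_2$. This contradicts irreducibility. ∎

**Lemma 2.** *Let $\alpha$ be a rigid type. Then $\Delta(\alpha)$ is finite, and whenever $\lambda(\alpha)=0$,*
$$\sum_{\beta\in\Delta(\alpha)}(\alpha,\beta)\,\lambda(\beta)^2=\sum_j\sum_{a<a'}\min(\alpha_{j,a},\alpha_{j,a'})\,(\lambda_{j,a}-\lambda_{j,a'})^2 .$$

*Proof.* The form is positive definite in rank zero. So a real vector $\theta\neq0$ with $(\theta,\theta)\le0$ has nonzero rank. The segment from $\theta$ to its image under a simple reflection consists of such vectors. Hence the sign of $\operatorname{rk}\theta$ is $W$-invariant.

Let $\mathcal N(\alpha)$ consist of the positive real roots $\beta$ of two kinds:

- $(\alpha,\beta)=1$ and $\alpha-\beta$ is a positive root; give these the weight $w_\beta=\frac12$;
- $(\alpha,\beta)\ge2$ and $\operatorname{rk}\beta<\operatorname{rk}\alpha$; give these the weight $w_\beta=(\alpha,\beta)$.

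Define
$$F(\alpha,\lambda)=\sum_{\beta\in\mathcal N(\alpha)}w_\beta\lambda(\beta)^2,\qquad H(\alpha,\lambda)=\sum_j\sum_{a<a'}\alpha_{j,a'}(\lambda_{j,a}-\lambda_{j,a'})^2 .$$
The roots with $0<\operatorname{rk}\beta<\operatorname{rk}\alpha$ contribute the left side of the lemma to $F$. The remaining ones are roots $\rho=[j,a']-[j,a]$ and their complements $\alpha-\rho$. For each $\rho$ these contribute $\max(0,\alpha_{j,a'}-\alpha_{j,a})\lambda(\rho)^2$. So, for any ordering of the labels, the identity is equivalent to $F=H$.

We use induction on $n=\operatorname{rk}\alpha$. For $n=1$, both sides of the lemma vanish. For $n\ge2$, order the multiplicities decreasingly at each point. Then $\alpha$ pairs nonpositively with all simple roots of rank zero, so $d=(\alpha,\varepsilon)>0$.

Put $\alpha'=s_\varepsilon\alpha=\alpha-d\varepsilon$, $\lambda'=\lambda\circ s_\varepsilon$ and $\mu=\lambda(\varepsilon)$. The positive root $\alpha'$ has positive rank. Otherwise $-d=(\alpha',\varepsilon)\ge-1$, which would give $n=d=1$.

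The reflection $s_\varepsilon$ permutes the positive roots other than $\varepsilon$. It preserves the sign of $\operatorname{rk}(\alpha-\beta)$ when $(\alpha,\beta)\ge2$, because then $\alpha-\beta$ has norm at most zero. Also, neither $\varepsilon$ nor $\alpha'-\varepsilon$ lies in $\mathcal N(\alpha')$, since $(\alpha',\varepsilon)<0$. Hence $s_\varepsilon$ is a bijection
$$\mathcal N(\alpha)\setminus\{\varepsilon,\alpha-\varepsilon\}\longrightarrow \mathcal N(\alpha').$$
This proves finiteness. We have $\varepsilon\in\mathcal N(\alpha)$, and $\alpha-\varepsilon\in\mathcal N(\alpha)$ exactly when $d=1$. Therefore
$$F(\alpha',\lambda')-F(\alpha,\lambda)=-d\mu^2 .$$

In $H$, the only change is that $\lambda_{j,a}-\lambda_{j,1}$ increases by $\mu$ for $a>1$. We have
$$\sum_{j,\,a>1}\alpha_{j,a}(\lambda_{j,a}-\lambda_{j,1})=-n\mu,\qquad\sum_{j,\,a>1}\alpha_{j,a}=2n-d .$$
So $H(\alpha',\lambda')-H(\alpha,\lambda)=-2n\mu^2+(2n-d)\mu^2=-d\mu^2$, which completes the induction. ∎

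## 4. Proof of Theorem A

By continuity we may assume that $\lambda$ is generic. Both sides of the formula are holomorphic in the $t_j$ when the arc is carried along. So, after an isotopy, we may assume that the arc is the positive real axis.

### Step 1. A linear family of rigid tuples

Put $V_1=E_I$ and $V_2=E_{J^c}$. By Lemma 1, $\mathbb C^n=V_1\oplus V_2$. In this decomposition,
$$A_1=\begin{pmatrix}a&p\\0&a'\end{pmatrix},\qquad A_2=\begin{pmatrix}b&0\\q&b'\end{pmatrix},\qquad\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The tuple
$$A(s)=(A_1+s\Pi,\;A_2-s\Pi,\;A_3,\dots,A_r)$$
has exponents $\lambda+sv$. Whenever these are distinct at each point, it has type $\alpha$, and its spaces $E_I,E_{J^c}$ are still $V_1,V_2$. For integer $s$ its exponents are generic.

Let $c(s)$ be the left side of Theorem A for $A(s)$. Using the projectors of $A(s)$, put
$$D(s)=\det(P_IP_J|_{E_I})=\det(P_JP_I|_{E_J}).$$
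Both $c$ and $D$ are invariant under conjugation of the tuple. We have
$$P_I=\begin{pmatrix}1&\phi\\0&0\end{pmatrix},\qquad P_J=\begin{pmatrix}1&0\\\psi&0\end{pmatrix},$$
where $(a+s)\phi-\phi a'=p$ and $\psi(b-s)-b'\psi=q$. Thus $D(s)=\det(1+\phi\psi)$ is rational, and $D(s)=1+O(s^{-2})$.

In eigenbases, the $(e,e')$ block of $\phi$ is $p_{ee'}/(s+\lambda_e-\lambda_{e'})$. Its residue has rank at most $\min(\alpha_e,\alpha_{e'})$. The same holds for $\psi$, and all these poles are distinct by genericity. So the denominator of $D$ divides
$$\delta(s)=\prod_{e\in I,\,e'\in I^c}(s+\lambda_e-\lambda_{e'})^{\min(\alpha_e,\alpha_{e'})}\prod_{f\in J,\,f'\in J^c}(s+\lambda_{f'}-\lambda_f)^{\min(\alpha_f,\alpha_{f'})}.\tag{1}$$

### Step 2. The recurrence $c(s)=D(s+1)c(s+1)$ for integer $s$

It suffices to treat $s=0$. Apply the Schlesinger transformation $\tilde Y=x^\Pi Y$. The block $\Omega_{21}$ is regular at $0$, and $\Omega_{12}=O(x^{-2})$ at $\infty$. So the new system is Fuchsian, with residues
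$$\tilde A_1=\begin{pmatrix}a+1&0\\ *&a'\end{pmatrix},\quad \tilde A_2=\begin{pmatrix}b-1&*\\0&b'\end{pmatrix},\quad \tilde A_j=t_j^\Pi A_jt_j^{-\Pi}\quad(j\ge3).$$
It has type $\alpha$ and exponents $\lambda+v$. By rigidity it is conjugate to $A(1)$.

The local expansions give
$$x^\Pi Y_1|_{V_1}=(\iota+O(x))\,x^{a+1},\qquad \Pi Y_2^{-1}x^{-\Pi}=x^{b-1}(\pi+O(1/x)),$$
with constant matrices $\iota=\binom{1}{*}$ and $\pi=(1\;\,*)$. By uniqueness of Frobenius solutions, these expressions equal $\tilde Y_1\iota$ and $\pi\tilde Y_2^{-1}$. Moreover $\tilde A_1\iota=\iota(a+1)$ and $\pi\tilde A_2=(b-1)\pi$.

Since $\tilde E_J=V_1$ and $\tilde E_{I^c}=V_2$, it follows that $\iota=\tilde P_I|_{V_1}$ and $\pi=\tilde P_J$. Hence
$$c(0)=\det C_{11}=\det(\tilde P_J\tilde C\tilde P_I|_{\tilde E_J})=c(1)D(1).$$

### Step 3. The limit

Use Frobenius norms. Choose $B$ so that, for $x>0$,
$$\|x\Omega_{ij}\|\le B,\qquad\|x\Omega_{21}\|\le\frac{Bx}{1+x},\qquad\|x\Omega_{12}\|\le\frac B{1+x}.$$
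Let $s>4B$ be an integer. For the system $A(s)$, write $Y_1|_{V_1}=\binom{U}{RU}$ near $0$. Then $R(0)=0$ and
$$R'=\Omega_{21}+\Omega_{22}R-R(\Omega_{11}+s/x)-R\Omega_{12}R .$$
As long as $\|R\|\le1$, we have
$$x\frac{d}{dx}\|R\|\le\frac{Bx}{1+x}-(s-3B)\|R\|.$$
Since $x/(1+x)$ is increasing, integration gives
$$\|R\|\le\frac{B}{s-3B}\cdot\frac{x}{1+x}<1.$$
So $R$ exists and satisfies this bound for all $x>0$. In particular $\int_0^\infty|\operatorname{tr}(\Omega_{12}R)|\,dx=O(1/s)$.

From $U'=(\Omega_{11}+s/x+\Omega_{12}R)U$ we get, uniformly in $x$,
$$\det U=x^{\operatorname{tr}(a+s)}\prod_{j\ge3}(1-x/t_j)^{L_j}\,\exp O(1/s).$$
For fixed $s$, boundedness of $R$ gives $C_{11}=x^{b-s}(1+O(1/x))U$ as $x\to\infty$. Since $\operatorname{tr}a+\operatorname{tr}b=-\sum_{j\ge3} L_j$, we conclude that
$$\lim_{s\to+\infty}c(s)=\prod_{j\ge3}(-t_j)^{-L_j}.\tag{2}$$

### Step 4. The bound $|v(\beta)|\le1$

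Let $\beta$ be a rigid type with $\operatorname{rk}\beta<n$, $(\alpha,\beta)>0$ and $v(\beta)\ne0$. Put
$$\mathcal P=\mathbb Q\alpha+\mathbb Q\beta,\qquad s_0=-\lambda(\beta)/v(\beta),\qquad\lambda^0=\lambda+s_0v .$$
Then $\lambda^0$ vanishes on $\mathcal P$, and by genericity it takes no rational value on $L\setminus\mathcal P$. The kernel of $v$ on $L\cap\mathcal P$ is $\mathbb Z\alpha$. In particular, any root of rank zero in $\mathcal P$ has $v=\pm1$.

Suppose that $h=|v(\beta)|\ge2$. Consider $A(s_0-1/h)$, with exponents $\lambda^1=\lambda^0-v/h$. On a root of rank zero, $\lambda^1$ is either not rational or equal to $\pm1/h$. So no two exponents at one point differ by an integer, and the monodromy is a multiplicative tuple of type $\alpha$.

Since $\lambda^1(\beta)=\pm1$, there is a multiplicative tuple of type $\beta$ by (F1). By (F2), the monodromy has a proper nonzero subrepresentation. Let $\sigma$ be its type.

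The exterior product of a basis of these solutions is a product of powers of the $x-t_j$ and a nowhere vanishing polynomial vector. Comparing exponents at infinity shows that this polynomial has degree $-\lambda^1(\sigma)$. So $\lambda^1(\sigma)$ is a nonpositive integer. In particular $\sigma\in\mathcal P$.

The transformation $x^\Pi$ of Step 2 gives a Fuchsian system with the same monodromy and exponents $\lambda^1+v$. The same argument applies to it. Thus
$$-v(\sigma)/h\le0\qquad\text{and}\qquad(1-1/h)\,v(\sigma)\le0.$$
Hence $v(\sigma)=0$ and $\sigma\in\mathbb Z\alpha$. This is impossible, since $0<\operatorname{rk}\sigma<n$. Therefore $v(\beta)=\pm1$.

### Step 5. $D$ vanishes at $s_0$ to order at least $d=(\alpha,\beta)$

No root $\rho$ of rank zero lies in $\mathcal P$. Otherwise one of $\beta\pm\rho$ would lie in $\mathbb Z\alpha$, which its rank forbids. So $A(s_0)$ has distinct exponents at each point, and $P_I,P_J$ are holomorphic at $s_0$.

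By (F1) there is an additive tuple of type $\beta$ with exponents $\lambda^0$. One of its composition factors $B$ has a type $\sigma$ with $(\alpha,\sigma)>0$. Since $\lambda^0(\sigma)=0$, we have $\sigma\in\mathcal P$.

By (F2), every irreducible tuple of type $\sigma$ with these exponents is a composition factor of $A(s_0)$. So there are finitely many of them, and $\sigma$ is a rigid type by (F3). Step 4 gives $v(\sigma)=\pm1$. Hence $\sigma\equiv\pm\beta$ modulo $\mathbb Z\alpha$, which means $\sigma=\beta$ or $\sigma=\alpha-\beta$. In the second case $d=1$, because $\alpha-\beta$ has norm $4-2d$. In both cases $(\alpha,\sigma)=d$.

Let $U$ be an invariant subspace of $A(s_0)$, of type $\tau$. The subspaces $U\cap E_I$ and $U\cap E_{J^c}$ are independent, and their dimensions add up to $\dim U+v(\tau)$. So $v(\tau)\le0$. Now apply (F2).

- If $v(\sigma)=-1$, then $B$ is not a quotient of $A(s_0)$. Hence $B^{\oplus d}$ is a subtuple.
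- If $v(\sigma)=1$, then $B$ is not a subtuple. Hence $B^{\oplus d}$ is a quotient.

Either way, some invariant subspace $U$ has a type $\tau$ with $v(\tau)=-d$. The dimensions of $U\cap E_J$ and $U\cap E_{I^c}$ add up to $\dim U+d$. Thus $\dim(E_J\cap E_{I^c})\ge d$. So $P_JP_I|_{E_J}$ has corank at least $d$ at $s_0$, which proves the claim.

### Step 6. Counting zeros and poles

Different $\beta\in\Delta(\alpha)$ with $v(\beta)\ne0$ give different zeros $s_0=-v(\beta)\lambda(\beta)$. Indeed, equality for $\beta$ and $\beta'$ forces $\beta'\in\{\beta,\alpha-\beta\}$ by genericity.

By Steps 4 and 5, $D$ therefore has at least $\sum_\beta(\alpha,\beta)v(\beta)^2$ zeros. By Lemma 2, applied with $v$ in place of $\lambda$, this number equals $\deg\delta$. On the other hand, $D$ has at most $\deg\delta$ poles, and $D(\infty)=1$. So all the bounds are equalities:
$$D(s)=\delta(s)^{-1}\prod_{\beta\in\Delta(\alpha),\ v(\beta)\ne0}\bigl(s+v(\beta)\lambda(\beta)\bigr)^{(\alpha,\beta)}.$$
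Write this as $\prod_i(s+z_i)/(s+p_i)$. Since $D=1+O(s^{-2})$, we have $\sum z_i=\sum p_i$. Euler's product for the gamma function gives
$$\prod_{s=1}^\infty D(s)=\prod_i\frac{\Gamma(1+p_i)}{\Gamma(1+z_i)} .$$
Together with Step 2, (1) and (2), this proves Theorem A. ∎

## 5. Middle convolution and proof of Theorem B(1)

From now on all $t_j$ are finite. We recall the construction of [DR] in the form we need.

Let $A$ be a tuple on $V$, not necessarily rigid. Suppose that $\mu=\lambda(\varepsilon)\notin\mathbb Z$, and that neither $\lambda$ nor $\lambda\circ s_\varepsilon$ takes an integer value on a root of rank zero.

Factor $B_j=A_j-\lambda_{j,1}$ as $Q_jP_j$, where $Q_j$ is the inclusion of $Z_j=\operatorname{im}B_j$. With $Z=\bigoplus Z_j$, we get maps $P:V\to Z$ and $Q:Z\to V$ with $QP=-\mu$. Put
$$V'=\ker Q,\qquad P'_j=\text{the projection }V'\to Z_j,\qquad Q'_j=(PQ+\mu)|_{Z_j},\qquad B'_j=Q'_jP'_j.$$
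Then $\sum B'_j=\mu$ and $P'_iQ'_j=P_iQ_j+\mu\delta_{ij}$. The middle convolution is $A'_j=B'_j+\lambda'_{j,1}$, where
$$\lambda'_{j,1}=\lambda_{j,1}-2\mu\delta_{j1},\qquad\lambda'_{j,a}=\lambda_{j,a}+\mu-2\mu\delta_{j1}\quad(a>1).$$
It has type $s_\varepsilon\alpha$ and exponents $\lambda'$. The substitution $\lambda\mapsto\lambda'$ is an integer involution, and $\lambda'=\lambda\circ s_\varepsilon$ on $L$.

*The exponents $L_j$.* For $i\ne j$ we have $\operatorname{tr}(B'_iB'_j)=\operatorname{tr}(B_iB_j)$. Starting from rank one, this computes $\operatorname{tr}(A_1A_j)$ for any rigid type as an integer quadratic form in $\lambda$. By Step 1 above, $L_j$ is its derivative in the direction $v$.

*Solutions.* Let $\mathsf T$ act on $Z_j$ as $t_j$, and let $y$ solve the system with residues $B_j$. Integration by parts shows that, over any twisted cycle in $\mathbb C\setminus\{t_1,\dots,t_r,x\}$,
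$$z(x)=\int(x-u)^\mu(u-\mathsf T)^{-1}Py(u)\,du$$
solves the Okubo system
$$(x-\mathsf T)z'=(PQ+\mu)z.\tag{3}$$
Then $(PQ+\mu)z$ solves the system with residues $B'_j$. The kernel of $z\mapsto(PQ+\mu)z$ consists of the constant solutions in $PV$.

Since $\mu\notin\mathbb Z$, the twisted homology is spanned by cycles of two kinds, attached to eigenvectors $y$ of the local monodromies.

- For the label $(j,1)$, take a small loop around $t_j$. The integrand is holomorphic there, so $z=0$.
- For another label at $t_j$, we have $y\sim(u-t_j)^\nu\eta$ with $\nu\notin\mathbb Z$. Take the regularized path from $t_j$ to $x$. Then
$$z\sim\frac{\Gamma(\nu)\Gamma(1+\mu)}{\Gamma(1+\nu+\mu)}(x-t_j)^{\nu+\mu}P_j\eta.\tag{4}$$

Okubo's determinant formula [Ok] concerns a system $(x-\mathsf T)z'=Sz$. Take its singular solutions at the $t_j$ whose leading coefficients form eigenbases of the diagonal blocks $S_{jj}$. In that basis their Wronskian is
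$$\frac{\prod_j\det\Gamma(1+S_{jj})}{\det\Gamma(1+S)}\prod_j(x-t_j)^{\operatorname{tr}S_{jj}}.\tag{5}$$
In our case $S=PQ+\mu$ has eigenvalues $0$ and $\mu$. So the solutions (4) form a basis of solutions of (3).

A large circle gives the constant solution $2\pi i\exp(\pi i\mu)Py_\infty$, where $y_\infty=\lim u^\mu y(u)$. Thus the solution space of the new system is the twisted homology modulo the loops around the $t_j$ and $\infty$. This is the topological middle convolution. We have recovered the theorem of [DR] that *additive and multiplicative middle convolution correspond under taking monodromy*.

**Proof of Theorem B(1).** Write the Wronskian of a $K$-basis of solutions as $w\prod_j(x-t_j)^{\operatorname{tr}A_j}$. For each $j$, the leading term at $t_j$ shows that
$$w^{-1}\prod_a\det G_{j,a}\ \text{ is a gamma product.}\tag{6}$$
In rank one, the solution $\prod_j(x-t_j)^{A_j}$ gives the required normalization. By the reduction in Lemma 2, it remains to pass from $A$ to $A'$.

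Let $y$ range over the given $K$-form of the solution space. The integrals $z$ span a monodromy-invariant $K$-form of the solutions of (3), which contains the corresponding constants. Its image is an invariant $K$-form for $A'$, and we use it to normalize the $G'_e$.

By (4), $\det G'_{j,a}$ is a gamma product for $a>1$. By (4) and (5), the constant in the Wronskian of a $K$-basis of solutions of (3) is a gamma product.

Now compute that constant in a basis beginning with the constant solutions. Up to factors in $k^\times K^\times$, it equals $(2\pi i\exp(\pi i\mu))^n\,w\,w'$. By (6) and induction, $w$ is a gamma product, and hence so is $w'$. Applying (6) to $A'$ handles the remaining labels $(j,1)$. ∎

## 6. Proof of Theorem B(2) and (3)

Formula (4) does not describe $G'_{j,1}$. We overcome this by identifying each eigenspace with an extension group, which all the reflections preserve.

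### 6.1. Reflection functors

Consider vector spaces $V=V_{j,0}$ and $V_{j,a}$ for $1\le a<N_j$, and put $V_{j,N_j}=0$. Take maps
$$p_{j,a}:V_{j,a-1}\to V_{j,a},\qquad q_{j,a}:V_{j,a}\to V_{j,a-1}.$$
Let $\mathcal A_\lambda$ be the category of such data satisfying
$$\sum_j(\lambda_{j,1}+q_{j,1}p_{j,1})=0,\qquad\lambda_{j,a}+p_{j,a}q_{j,a}=\lambda_{j,a+1}+q_{j,a+1}p_{j,a+1}.$$
Let $\mathcal M_\lambda$ be the category defined instead by
$$\prod_j\xi_{j,1}(1+q_{j,1}p_{j,1})=1,\qquad\xi_{j,a}(1+p_{j,a}q_{j,a})=\xi_{j,a+1}(1+q_{j,a+1}p_{j,a+1}).$$
These are the module categories of the deformed and multiplicative preprojective algebras. The type of an object is the element of $L$ whose coefficients on the simple roots are the dimensions of its spaces.

If the eigenvalues at each point are distinct, objects are the same as diagonalizable tuples: $V_{j,a}$ is the sum of the eigenspaces with labels after $(j,a)$.

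We use the following result [CBH, Theorem 5.1; CBS, Theorem 1.7 and §4]. If $\gamma$ is a simple root and $\lambda(\gamma)\notin\mathbb Z$, there are linear equivalences
$$\mathcal A_\lambda\simeq\mathcal A_{\lambda\circ s_\gamma},\qquad\mathcal M_\lambda\simeq\mathcal M_{\lambda\circ s_\gamma},$$
acting on types by $s_\gamma$. On tuples they exchange two labels if $\operatorname{rk}\gamma=0$, and they are the two middle convolutions if $\gamma=\varepsilon$.

Each functor replaces one space by the kernel of a surjection, with new maps given by rational formulas. So the functors are defined over $k$ and $K$ respectively, and they preserve holomorphic families.

### 6.2. Invariance of the period matrix

Let $\alpha$ be rigid and $\alpha_e=m\ge2$. Add a label $e^+$ at the same point, with multiplicity zero and $\lambda_{e^+}=\lambda_e$. Place $e,e^+$ last. Then $\rho=[e^+]-[e]$ is a simple root with
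$$(\alpha,\rho)=-m,\qquad\lambda(\rho)=0 .$$

**Proposition 3.** *Let $(\alpha,\rho)$ and $(\alpha',\rho')$ be two such pairs in the same lattice. Suppose that $w(\alpha,\rho)=(\alpha',\rho')$ for some $w\in W$. Then $G_e(\lambda)$ is a scalar multiple of $R\,G'_{e'}(\lambda')\,T$, where $\lambda'=\lambda\circ w^{-1}$, $R\in GL_m(k)$ and $T\in GL_m(K)$.*

*Proof.* Take $\lambda$ very general subject to $\lambda(\alpha)=\lambda(\rho)=0$. It then takes no integer value on $L$ outside the plane $\mathcal P=\mathbb Q\alpha+\mathbb Q\rho$.

A positive root $x\alpha+y\rho$ has $x,y\ge0$, as its rank and its $e^+$ entry show. So $w$ keeps all positive roots in $\mathcal P$ positive. The roots reflected along a reduced word for $w$ therefore lie outside $\mathcal P$, and all the corresponding functors exist. Let
$$F:\mathcal A_\lambda\to\mathcal A_{\lambda'},\qquad\mathcal F:\mathcal M_\lambda\to\mathcal M_{\lambda'}$$
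be their composites. The exponents $\lambda'$ are obtained by permutations and the substitutions of §5.

*The algebraic maps.* Let $S$ be the one-dimensional object of type $\rho$. In the object $A$, the space at the vertex $\rho$ is zero, and the adjacent space is $E_e$. An extension
$$0\to A\to X\to S\to0$$
is specified by the map $q$ from the line $S$ into $E_e$. The opposite map $p$ must vanish, and the relations impose no condition on $q$. Hence $\operatorname{Ext}^1(S,A)=E_e$. Write $X_\ell$ for the nonsplit extension attached to a line $\ell\subset E_e$.

We have $F(S)\cong S'$, and $F(A)\cong A'$ by rigidity. So $F$ induces an isomorphism $f:E_e\to E'_{e'}$, defined over $k$, with
$$F(X_\ell)\cong X'_{f\ell}.$$
In the same way, lines in the eigenspace of $M$ give objects $\mathcal X_\ell$ of $\mathcal M_\lambda$. There is an isomorphism $g$ of eigenspaces, defined over $K$, with $\mathcal F(\mathcal X_\ell)\cong\mathcal X'_{g\ell}$.

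*Monodromy.* An additive object with all $q$'s injective is a tuple with invariant flags. Suppose no two exponents at one point differ by a nonzero integer. Transport the flags to the solution space by the fundamental matrices $(1+O(x-t_j))(x-t_j)^{A_j}$. Taking $q$ to be inclusion and $p_{j,a}=\xi_{j,a}^{-1}M_j-1$ gives a multiplicative object $\operatorname{Mon}(X)$.

This construction preserves holomorphic families. By the definition of the period matrix,
$$\operatorname{Mon}(X_\ell)\cong\mathcal X_{G_e^{-1}\ell}.$$

*Deformation.* Put $\theta=\alpha+\rho$. It is primitive, because its $e^+$ entry is $1$. Choose a vector of exponents $u$ with $u(\theta)=0$ and $u(\rho)=1$.

Split $E_e$ into $\ell$ and a complement, and give $\ell$ the label $e^+$. By (F3), the tuple deforms holomorphically with exponents $\lambda+su$. Its eigenspace flags give a holomorphic family $X(s)\in\mathcal A_{\lambda+su}$ with $X(0)=X_\ell$. The $q$'s of $F(X(s))$ are injective at $s=0$, and hence for small $s$.

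Outside a countable set of $s$, the exponents $\lambda+su$ are generic for $\theta$. For these $s$, every object along the reduced word is a tuple to which §5 applies. Therefore
$$\operatorname{Mon}(FX(s))\cong\mathcal F(\operatorname{Mon}X(s)).$$
The dimension of a Hom space is upper semicontinuous. So at $s=0$ there is a nonzero homomorphism
$$\mathcal X'_{(G'_{e'})^{-1}f\ell}\longrightarrow\mathcal X'_{gG_e^{-1}\ell}.$$
It acts on the irreducible subobject $M'$ by a scalar. This scalar is nonzero because the last map $q$ is injective. Hence the two lines coincide.

This holds for every $\ell$, so $(G'_{e'})^{-1}f$ is a scalar multiple of $gG_e^{-1}$. Take $R=f^{-1}$ and $T=g$. ∎

### 6.3. Finiteness

Start with the pair $(\alpha,\rho)$. Its sum $\theta$ is primitive and satisfies
$$(\theta,\theta)=4-2m,\qquad(\theta,\alpha)=(\theta,\rho)=2-m\le0.$$
If $(\theta,\gamma)>0$ for a simple root $\gamma$, apply $s_\gamma$ to both members of the pair. Neither member equals $\gamma$, so both remain positive roots. The height of their sum decreases. After finitely many steps we reach a *reduced pair*, whose sum pairs nonpositively with every simple root.

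Oshima's finiteness theorem [O1, Proposition 8.1 and Theorem 10.2] states that, up to padding and renumbering, there are only finitely many primitive types of a given norm that pair nonpositively with every simple root. Each of them is a sum of two positive roots in finitely many ways. So there are finitely many reduced pairs for each $m$.

For each reduced pair that occurs, choose one marked type $(\alpha',e')$ leading to it. These form $\mathcal L_m$.

Any $(\alpha,e)$ has the same reduced pair as some member of the list. After padding to a common diagram, their pairs are conjugate under $W$. Proposition 3 gives the formula in part 2. Taking determinants and using part 1 shows that $\kappa^m$ is a gamma product.

For $m=2$, the reduced sum has norm zero. It is therefore the minimal positive imaginary root of $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$ (Kostov's list; see [O1]):
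$$(11,11,11,11),\quad(111,111,111),\quad(22,1111,1111),\quad(33,222,111111).$$
Both members of the reduced pair are real roots of that affine system. Its Weyl group fixes their sum and acts transitively on its real roots. So we may move the second member to the last simple root of a longest leg. The first member is then obtained from the sum by merging the last two parts $1,1$ into a part $2$. This gives the four marked types of part 3. ∎

## References

[CB1] W. Crawley-Boevey, *On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero*, Duke Math. J. 118 (2003).

[CB2] W. Crawley-Boevey, *Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity*, Publ. Math. IHÉS 100 (2004).

[CBH] W. Crawley-Boevey and M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

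[CBS] W. Crawley-Boevey and P. Shaw, *Multiplicative preprojective algebras, middle convolution and the Deligne–Simpson problem*, Adv. Math. 201 (2006).

[DR] M. Dettweiler and S. Reiter, *Middle convolution of Fuchsian systems and the construction of rigid differential systems*, J. Algebra 318 (2007).

[H] Y. Haraoka, *Integral representations of solutions of differential equations free from accessory parameters*, Adv. Math. 169 (2002).

[Ka] N. Katz, *Rigid Local Systems*, Ann. of Math. Studies 139, 1996.

[Ko] S. Konnai, *Connection coefficients and monodromy representations for a class of Okubo systems of ordinary differential equations*, I and II, arXiv:1606.07187 and arXiv:1611.07200.

[La] T. Laffey, *Simultaneous triangularization of matrices: low rank cases and the nonderogatory case*, Linear and Multilinear Algebra 6 (1978).

[MN] Y. Matsuhira and H. Nagoya, *Connection problem for the generalized hypergeometric function*, arXiv:1904.02935.

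[Ok] K. Okubo, *On the Group of Fuchsian Equations*, Seminar Reports of Tokyo Metropolitan University, 1987.

[O1] T. Oshima, *Classification of Fuchsian systems and their connection problem*, arXiv:0811.2916.

[O2] T. Oshima, *Fractional Calculus of Weyl Algebra and Fuchsian Differential Equations*, MSJ Memoirs 28, 2012; arXiv:1102.2792.

[ST] M.-H. Saito and H. Terajima, *Nodal curves and Riccati solutions of Painlevé equations*, J. Math. Kyoto Univ. 44 (2004).

[Y] T. Yokoyama, *Recursive calculation of connection formulas for systems of differential equations of Okubo normal form*, arXiv:0912.1058.
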